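\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep,label=(\arabic*)}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\title{Delegated Information Provision without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A designer caps the information available to an experimenter, who may garble it to persuade a decision maker. For $S$-shaped experimenter payoffs, Bilotta, Carnehl, and Preusser (2026) show that the most informative experiments that escape garbling are double censorships, and that the designer strictly gains from imposing a cap. We give a short, elementary proof of both theorems under the original assumptions. One pooling deviation takes the place of the duality theorem on which the original proof rests. One bound on the mass of the highest atom shows that every incentive-compatible experiment is a garbling of an incentive-compatible double censorship. None of these double censorships garbles another, because each is the strict favorite of some type of the decision maker.
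\end{abstract}

\section{Introduction}

Those who produce evidence often have a stake in the decision it informs. A regulator can limit which tests such a party may run, but can rarely stop it from coarsening the results. The regulator must then ask which tests will be passed on intact, and whether any of them improves on leaving the party alone.

\citet{BCP}, henceforth BCP, answer both questions for a persuader with an $S$-shaped payoff. Their Theorem 1 identifies the \emph{maximal incentive-compatible} (MIC) experiments: the most informative ones among those that the persuader is willing not to garble. These form a family $\D$ of \emph{double censorships}, which reveal low states and split the other states into two pools. Their Theorem 2 shows that a designer who values information strictly prefers some member of $\D$ to the outcome of unrestricted persuasion.

We give a simpler proof of both theorems. Apart from textbook properties of the convex order, it uses only one-variable convexity and calculus. Three observations do the work.

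First, incentives can be handled by subtracting from the experimenter's payoff its tangent at the highest posterior mean. Small movements of that posterior mean are then free to first order, so it pays to pool into it any realization with a negative net payoff. This single deviation gives the necessary condition that BCP derive from the existence of a dual price function.

Second, an atom of mass $q$ cannot lie above the mean of the top $q$-fraction of states. This bound yields the upper threshold of a dominating double censorship, the existence of its lower threshold, and the comparison of informativeness. It also removes the need for separate arguments excluding atoms at $0$ and $1$.

Third, a decision maker whose outside option equals the upper threshold of a member of $\D$ earns her full-information payoff from that member, and from no other. Maximality thus follows from a comparison at one point. BCP instead apply their incentive characterization a second time and match two integrated distribution functions interval by interval.

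The first observation also applies to the designer. Net of its tangent, the designer's gain from a small restriction is a sum of three terms, of which one is positive and of first order and the other two are negligible.

\paragraph*{Related Literature.}
The model and both theorems are due to BCP, and we know of no other proof of them. We use none of their results, but we keep several of their ideas: the nesting of tangency pairs in Lemma~\ref{lem:tangent}, the plan of dominating an experiment by a double censorship with the same tangency pair, and the perturbation behind Theorem~\ref{thm:strict}, including the use of the lower pool's mean to bound the loss on that pool. We do not revisit their comparative statics or their extension beyond $S$-shaped payoffs.

To verify incentive compatibility we use the two-line sufficiency argument of \citet{DM}, with the same price function as BCP. We do not need the harder converse, which asserts that a price function exists. The full-delegation benchmark is due to \citet{KMZ}; we reprove it for completeness.

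Limits on a sender's information are studied by \citet{Ichihashi}, and garbling by a later mover by \citet{LMW20}, \citet{ABS}, and \citet{MZ}. Our deviation is a local version of the pooling tests in this literature, such as the affine domination of \citet{ABS} and the pairwise condition of \citet{LMW22}. Describing an experiment by the payoffs of the decision maker's types follows \citet{KMZL}; see also \citet{GK}. The bound on atoms is classical and underlies the martingale inequality of \citet{BD}.

\section{Model}\label{sec:model}

We adopt the model of BCP, with a designer, an experimenter, and a decision maker (DM).

\paragraph*{State, outside option, and payoffs.}
The state $\omega\in[0,1]$ has CDF $H$, mean $\mu$, and a continuous density $h>0$. The DM privately knows her outside option $r\in[0,1]$, her \emph{type}. It is independent of $\omega$ and has CDF $G$ with a continuously differentiable density $g>0$. At posterior mean $m$, she acts if $m\geq r$ and expects $(m-r)^+=\max\{m-r,0\}$. The experimenter earns the probability of action, $G(m)$. The designer earns
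\[
u(m)=\alpha\gamma(m)+(1-\alpha)G(m),
\]
where $\alpha\in(0,1]$ and $\gamma$ is strictly convex and continuously differentiable.

\begin{assumption}\label{as:S}
For some $r_0\in(0,1)$, the density $g$ strictly increases on $[0,r_0]$ and strictly decreases on $[r_0,1]$.
\end{assumption}

\begin{assumption}\label{as:info}
$g(\mu)\mu>G(\mu)$.
\end{assumption}

\paragraph*{Information.}
For a distribution $F$ of posterior means, with mean $\mu$, type $r$ has the payoff
\[
V_F(r)=\int (m-r)^+\de F(m)=\mu-r+\int_0^r F(m)\de m .
\]
The function $V_F$ determines $F$. It is continuous, convex, at least $\mu-r$, and affine on every interval whose interior has no mass.

We write $F\preceq F'$ if $F$ is a mean-preserving contraction of $F'$, that is, if $V_F\leq V_{F'}$. Equivalently, $\int c\de F\leq\int c\de F'$ for every continuous convex $c$ \citep[Section 3.A]{SS}. By Jensen's inequality, pooling any part of the mass of $F'$ at its mean produces such a contraction. An \emph{experiment} is a distribution $F\preceq H$. As all experiments have mean $\mu$, subtracting an affine function from a player's payoff leaves that player's comparisons unchanged.

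For $t<1$, let $e(t)=\E_H[\omega\mid\omega\geq t]$. The function $e$ is strictly increasing and continuously differentiable, with $e(0)=\mu$, $t<e(t)<1$, and
\begin{equation}\label{eq:VH}
V_H(t)=(1-H(t))(e(t)-t).
\end{equation}

\paragraph*{Restrictions and incentive compatibility.}
The designer picks an experiment $\bar F$ as a \emph{restriction}. A \emph{best reply} to $\bar F$ maximizes $\int G\de F$ over $F\preceq\bar F$. An experiment is \emph{incentive compatible} (IC) if it is a best reply to some restriction. By transitivity of $\preceq$, this holds exactly when it is a best reply to itself. The designer maximizes $U(F)=\int u\de F$ over IC experiments.

\section{Benchmark: Full Delegation}

We measure the experimenter's payoff from its tangent at a point $y$:
\[
\varphi_y(m)=G(m)-G(y)-g(y)(m-y).
\]
Thus $\varphi_y(y)=\varphi_y'(y)=0$, and the experimenter ranks experiments by $\int\varphi_y\de F$ for any fixed $y$. The tangency pairs of BCP are
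\[
P=\{(x,y)\colon 0\leq x\leq r_0\leq y\leq1 \text{ and } \varphi_y(x)=0\}.
\]

\begin{lemma}\label{lem:tangent}
Let $y\in(r_0,1]$.
\begin{enumerate}
\item If $\varphi_y(m)\geq0$ for some $m\neq y$, then $(x,y)\in P$ for some $x$.
\item If $(x,y)\in P$, then $\{\varphi_y\geq0\}=[0,x]\cup\{y\}$, $\varphi_y'(x)<0$, and $\varphi_y^+$ is convex.
\item If $(x,y),(x',y')\in P$ and $y'\geq y$, then $x'\leq x$. In particular, $y$ determines $x$.
\end{enumerate}
\end{lemma}

Full delegation is the restriction $\bar F=H$. Its outcome is known, and it supplies the threshold $x^*$ that appears in Theorem~\ref{thm:MIC}.

\begin{proposition}[\citealp{KMZ}]\label{prop:bench}
The restriction $H$ has exactly one best reply, $F^*$. It reveals the states below some $x^*$ and pools the others at $y^*=e(x^*)$, where $(x^*,y^*)\in P$ and $0<x^*<r_0<y^*<1$.
\end{proposition}

\section{Maximal Incentive-Compatible Experiments}

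\subsection{Definitions}

\begin{definition}
An IC experiment $F$ is \emph{maximal} (MIC) if the only IC experiment $F'$ with $F\preceq F'$ is $F$ itself.
\end{definition}

\begin{definition}
The \emph{double censorship} with thresholds $s\leq t$ reveals the states below $s$, pools $[s,t]$ at its mean $x$, and pools $(t,1]$ at its mean $y$. We call $(x,y)$ its atoms. By convention, $x=t$ if $s=t$, and $y=1$ if $t=1$.
\end{definition}

For example, $F^*$ is the double censorship with $s=t=x^*$. For any double censorship $\Phi$,
\begin{equation}\label{eq:VPhi}
V_\Phi(r)=
\begin{cases}
V_H(r) & \text{if } r\leq s,\\
(1-H(t))(y-r)^+ & \text{if } r\geq x,
\end{cases}
\end{equation}
and $V_\Phi$ is affine on $[s,x]$. The first line holds because $m\mapsto(m-r)^+$ is affine on the pooled states when $r\leq s$. The second holds because only the atom $y$ can exceed $r$ when $r\geq x$.

\subsection{Characterization}

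Let $\D$ be the set of double censorships whose thresholds and atoms satisfy
\[
(x,y)\in P,\qquad s\leq x^*\leq t,\qquad 0<x<y<1 .
\]

\begin{theorem}[BCP, Theorem 1]\label{thm:MIC}
The set of MIC experiments is $\D$.
\end{theorem}

Note that $F^*\in\D$. Every member of $\D$ has $t<1$ and $y=e(t)\geq y^*>r_0$, so Lemma~\ref{lem:tangent}(3) gives
\begin{equation}\label{eq:order}
x\leq x^*\leq t .
\end{equation}

\subsection{Outline of the Proof}

The theorem follows from three lemmas, which Appendix~\ref{app} proves in full. The first contains all that we need about incentives.

\begin{lemma}\label{lem:IC}
\begin{enumerate}
\item If $F$ is IC and has mass above $r_0$, then the top $y$ of its support is an atom, and $F$ is concentrated on $\{\varphi_y\geq0\}$.
\item Every member of $\D$ is IC.
\end{enumerate}
\end{lemma}

For (1), pooling into the atom $y$ some mass on which $\varphi_y<0$ removes a loss of first order. It also moves the atom, but $\varphi_y$ is flat at $y$.

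\begin{lemma}\label{lem:dom}
For every IC experiment $F$ there is $\Phi\in\D$ with $F\preceq\Phi$.
\end{lemma}

By convexity, it is enough to compare $V_F$ and $V_\Phi$ at the two atoms of $\Phi$. If $F$ has no mass above $y^*$, then $F^*$ will do. Otherwise we give $\Phi$ the same top atom as $F$. The comparison then says only that this atom is at least as likely under $\Phi$, which forms it from the highest states.

\begin{lemma}\label{lem:anti}
If $\Phi,\Phi'\in\D$ are distinct and $t$ is the upper threshold of $\Phi$, then $V_{\Phi'}(t)<V_\Phi(t)$.
\end{lemma}

Type $t$ wants to act exactly when $\omega\geq t$. Under $\Phi$ she can do so. Under $\Phi'$ she either acts on the wrong upper interval of states or never acts.

\begin{proof}[Proof of Theorem~\ref{thm:MIC}]
Let $F$ be MIC. By Lemma~\ref{lem:dom}, $F\preceq\Phi$ for some $\Phi\in\D$. Since $\Phi$ is IC by Lemma~\ref{lem:IC}, we get $F=\Phi$.

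Conversely, let $\Phi\in\D$, so that $\Phi$ is IC, and suppose $\Phi\preceq F$ with $F$ IC. Lemma~\ref{lem:dom} gives $\Phi'\in\D$ with $\Phi\preceq F\preceq\Phi'$. Lemma~\ref{lem:anti} forces $\Phi'=\Phi$, and so $F=\Phi$.
\end{proof}

\section{Optimal Delegation}

The designer loses nothing by choosing from $\D$. Indeed, in Lemma~\ref{lem:dom} we have $\int\gamma\de F\leq\int\gamma\de\Phi$ by convexity, and $\int G\de F\leq\int G\de\Phi$ because $\Phi$ is IC. Within $\D$, the designer can always improve on full delegation.

\begin{theorem}[BCP, Theorem 2]\label{thm:strict}
Some $\Phi\in\D$ satisfies $U(\Phi)>U(F^*)$. Hence full delegation is suboptimal.
\end{theorem}

To see why, measure the designer's payoff from its tangent at $y^*$:
\[
v(m)=u(m)-u(y^*)-u'(y^*)(m-y^*).
\]
Since $\varphi_{y^*}(x^*)=0$ and $\gamma$ is strictly convex,
\begin{equation}\label{eq:v}
v(x^*)=\alpha\bigl[\gamma(x^*)-\gamma(y^*)-\gamma'(y^*)(x^*-y^*)\bigr]>0 .
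\end{equation}
Now raise the upper threshold from $x^*$ to $x^*+\varepsilon$. A mass of about $h(x^*)\varepsilon$ leaves the top pool, where $v=0$, and lands near $x^*$, where $v>0$. The proof shows that neither the shift of the top atom nor the new lower pool has an effect of first order.

\section{Conclusion}

With $S$-shaped payoffs, delegated information provision can be analyzed by looking at the highest atom of an experiment. The tangent at that atom determines where the remaining mass may lie, and the prior bounds how likely the atom can be. Double censorship uses all the room that these two constraints leave.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:tangent}}

On $[r_0,1]$, the function $\varphi_y$ is strictly concave with $\varphi_y(y)=\varphi_y'(y)=0$. It is therefore negative there except at $y$. In particular $\varphi_y(r_0)<0$, and (1) follows from the intermediate value theorem.

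For (2), $\varphi_y$ is convex on $[0,r_0]$ and $\varphi_y(x)=0>\varphi_y(r_0)$. Hence $\varphi_y'(x)<0$, and $\varphi_y$ is positive on $[0,x)$ and negative on $(x,r_0]$. The function $\varphi_y^+$ is convex on $[0,r_0]$ and zero on $[x,1]$. As $x<r_0$, these intervals overlap, so $\varphi_y^+$ is convex.

For (3), $\partial\varphi_z(x')/\partial z=g'(z)(z-x')\leq0$ for $z\geq r_0$. Thus $\varphi_y(x')\geq\varphi_{y'}(x')=0$, and (2) gives $x'\leq x$. \qed

\subsection{Proof of Proposition~\ref{prop:bench}}

The continuous function $t\mapsto\varphi_{e(t)}(t)$ is positive at $0$ by Assumption~\ref{as:info}. It is negative at $r_0$ by strict concavity of $G$ on $[r_0,1]$. Let $x^*\in(0,r_0)$ be a zero, and let $y^*=e(x^*)$. Then $y^*>r_0$, since otherwise strict convexity of $G$ on $[0,r_0]$ would give $\varphi_{y^*}(x^*)>0$. So $(x^*,y^*)\in P$. Define $F^*$ as in the statement and write $\varphi=\varphi_{y^*}$. By Lemma~\ref{lem:tangent}(2), every experiment $F$ satisfies
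\[
\int\varphi\de F\leq\int\varphi^+\de F\leq\int\varphi^+\de H=\int\varphi\de F^* ,
\]
so $F^*$ is a best reply.

For any best reply $F$, both inequalities bind. By the first, $F$ is concentrated on $[0,x^*]\cup\{y^*\}$. By the second and Taylor's formula
\[
\varphi^+(m)=|\varphi'(x^*)|\,(x^*-m)^++\int_0^{x^*}g'(r)(r-m)^+\de r ,
\]
we have
\[
0=|\varphi'(x^*)|\,(V_H-V_F)(x^*)+\int_0^{x^*}g'(r)\,(V_H-V_F)(r)\de r .
\]
Since $V_F\leq V_H$ and $g$ strictly increases on $[0,x^*]$, it follows that $V_F=V_H=V_{F^*}$ on $[0,x^*]$. Both $V_F$ and $V_{F^*}$ are affine on $[x^*,y^*]$ and zero on $[y^*,1]$. So $F=F^*$. \qed

\subsection{Proof of Lemma~\ref{lem:IC}}

(1) As $G$ is strictly concave on $[r_0,1]$, pooling this interval would be strictly profitable unless all its mass lies at one point. So that mass, call it $q>0$, lies at the top $y$ of the support.

Let $B=\{\varphi_y<0\}$ and suppose $F(B)>0$. Pool the atom at $y$ with a fraction $\varepsilon$ of the mass on $B$. The mean $y_\varepsilon$ of the pool satisfies $|y_\varepsilon-y|\leq\varepsilon/q$, so $\varphi_y(y_\varepsilon)=o(\varepsilon)$. The experimenter gains
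\[
(q+\varepsilon F(B))\,\varphi_y(y_\varepsilon)-\varepsilon\int_B\varphi_y\de F
=\varepsilon\int_B|\varphi_y|\de F+o(\varepsilon).
\]
This is positive for small $\varepsilon$, which contradicts incentive compatibility.

(2) Let $\Phi\in\D$ have atoms $(x,y)$. By Lemma~\ref{lem:tangent}(2), $\varphi_y^+$ is convex and equals $\varphi_y$ on the support of $\Phi$. So every $F\preceq\Phi$ satisfies
\[
\int\varphi_y\de F\leq\int\varphi_y^+\de F\leq\int\varphi_y^+\de\Phi=\int\varphi_y\de\Phi ,
\]
and $\Phi$ is a best reply to itself. \qed

\subsection{Proof of Lemma~\ref{lem:dom}}

It suffices to find $\Phi\in\D$ whose atoms satisfy
\begin{equation}\label{eq:two}
V_F(x)\leq V_\Phi(x)\qquad\text{and}\qquad V_F(y)=0 .
\end{equation}
Indeed, $V_F\leq V_\Phi$ then holds on $[0,s]\cup\{x\}\cup[y,1]$ by \eqref{eq:VPhi}. It extends to $[s,x]$ and $[x,y]$, where $V_F$ is convex and $V_\Phi$ is affine.

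If $F$ has no mass above $y^*$, then $\Phi=F^*$ satisfies \eqref{eq:two}, because $V_{F^*}(x^*)=V_H(x^*)$.

Otherwise, Lemma~\ref{lem:IC}(1) gives a top atom $y>y^*$. Its mass $q$ is less than one, since $y>\mu$. By Lemmas~\ref{lem:IC}(1) and~\ref{lem:tangent}, there is $x\leq x^*$ such that $(x,y)\in P$ and $F$ is concentrated on $[0,x]\cup\{y\}$. Choose $r\in(0,1)$ with $1-H(r)=q$. By \eqref{eq:VH},
\[
q(y-r)\leq V_F(r)\leq V_H(r)=q(e(r)-r).
\]
So $e(x^*)<y\leq e(r)<1$, and $y=e(t)$ for some $t\in(x^*,r]$. In particular $q\leq1-H(t)$, whence
\begin{equation}\label{eq:key}
\mu-x\leq V_F(x)=q(y-x)\leq(1-H(t))(y-x)=\int_t^1(\omega-x)\de H .
\end{equation}
The two ends of \eqref{eq:key} give $\int_0^t(\omega-x)\de H\leq0$, that is,
\[
0<\E_H[\omega\mid\omega\leq t]\leq x<t .
\]
By continuity, $[s,t]$ has mean $x$ for some $s\in[0,x]$. The double censorship $\Phi$ with thresholds $(s,t)$ has atoms $(x,y)$ and belongs to $\D$. By \eqref{eq:VPhi} and \eqref{eq:key}, it satisfies \eqref{eq:two}. \qed

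\subsection{Proof of Lemma~\ref{lem:anti}}

Within $\D$, the threshold $t$ determines $y=e(t)$, then $x$ by Lemma~\ref{lem:tangent}(3), and then $s$, because the mean of $[s,t]$ strictly increases in $s$. So the upper threshold $t'$ of $\Phi'$ differs from $t$. By \eqref{eq:order}, the lower atoms of both experiments are at most $x^*\leq t$. Hence \eqref{eq:VPhi} gives
\[
V_{\Phi'}(t)=\Bigl(\int_{t'}^1(\omega-t)\de H\Bigr)^{+}<\int_t^1(\omega-t)\de H=V_\Phi(t).
\]
The inequality is strict because $t'\neq t$, $t<1$, and $h>0$. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}

For small $\varepsilon>0$, let $t=x^*+\varepsilon$ and $y=e(t)=y^*+O(\varepsilon)$. The map $(m,z)\mapsto\varphi_z(m)$ is continuously differentiable, and $\varphi_{y^*}'(x^*)<0$. The implicit function theorem therefore gives $x=x^*+O(\varepsilon)$ with $(x,y)\in P$, and $x\leq x^*$ by Lemma~\ref{lem:tangent}(3). Since $\E_H[\omega\mid\omega\leq x^*]<x^*$, we have $\E_H[\omega\mid\omega\leq t]<x<t$ for small $\varepsilon$. So $[s,t]$ has mean $x$ for some $s\in[0,x]$. This defines $\Phi\in\D$, which is IC by Lemma~\ref{lem:IC}(2).

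As $u-v$ is affine and $v(y^*)=0$,
\[
U(\Phi)-U(F^*)=\int_{x^*}^{t}v\de H+(1-H(t))\,v(y)+\int_s^t\bigl(v(x)-v(\omega)\bigr)\de H .
\]
The first term is $h(x^*)v(x^*)\varepsilon+o(\varepsilon)$. The second is $o(\varepsilon)$, because $v(y^*)=v'(y^*)=0$. Since $x$ is the mean of $[s,t]$, the third is at most, in absolute value,
\[
\|v'\|_\infty\int_s^t|\omega-x|\de H
=2\|v'\|_\infty\int_x^t(\omega-x)\de H
\leq\|v'\|_\infty\|h\|_\infty(t-x)^2=O(\varepsilon^2).
\]
By \eqref{eq:v}, $U(\Phi)>U(F^*)$ for all small $\varepsilon>0$. \qed

\end{document}
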